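\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd,hyperref,anysize}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
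\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Infinite generation for Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minimal model program for the Hilbert scheme of points on a surface asks for the birational model of every effective divisor. It was recently completed for the blowup of the affine plane at the origin. We show that after nine further blowups these models need not exist as varieties: for many points, there is a line bundle whose section ring is not finitely generated. The same holds for every surface containing a hyperbolic star of rational curves, and in particular for some rational surfaces with big anticanonical class. For blowups of the plane along concurrent lines, we decide whether all the Hilbert schemes have finitely generated coordinate rings in all but four cases. The proof rests on a flop between a quotient of the Hilbert scheme and a Hitchin system.
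\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth quasi-projective complex surface and $\Hilb^n(X)$ its Hilbert scheme of $n$ points. The program of Arcara, Bertram, Coskun and Huizenga \cite{ABCH} studies the birational models
\begin{equation}\label{eq:model}
\Proj\left(\bigoplus_{j\geq 0} H^0(\Hilb^n(X),\CO(jD))\right)
\end{equation}
of effective divisors $D$, and the wall-crossing between them. The section rings in \eqref{eq:model} are finitely generated for del Pezzo surfaces \cite{ABCH,BC}, and the models have been described for $\P^2$ \cite{LZ}, for K3 surfaces \cite{BM}, and for resolutions of Kleinian singularities \cite{BeCr}. Recently Cavey, Gorsky, Oblomkov and Turner \cite{CGOT2} solved the local problem posed by a single blowup. They found all the models for $X=\Bl_{\mathbf 0}(\C^2)$, together with a finite list of line bundles whose sections generate the total homogeneous coordinate ring.

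Any proper birational morphism of smooth surfaces is a sequence of blowups, so one would like to run this local program for all iterated blowups of $\C^2$. The surface itself offers no obstruction, since its section rings are finitely generated by Zariski's theory of complete ideals \cite{Lipman}. In this paper we show that the program nevertheless cannot be run.

Fix $k\geq1$ distinct lines $\ell_1,\dots,\ell_k$ through the origin of $\C^2$ and positive integers $\pp=(p_1,\dots,p_k)$. Blow up the origin, and then for each $i$ blow up, $p_i$ times in succession, the point where the strict transform of $\ell_i$ meets the exceptional locus. We call the resulting surface $Y(\pp)$.

\begin{theorem}\label{thm:main1}
The following hold:
\begin{enumerate}
\item If $\sum(1-1/p_i)<2$, then the total homogeneous coordinate ring of $\Hilb^n(Y(\pp))$ is finitely generated for all $n$.
\item If $\sum(1-1/p_i)>2$, then for all sufficiently large $n$ there is an effective divisor on $\Hilb^n(Y(\pp))$ whose model \eqref{eq:model} is not locally of finite type over $\C$. In particular, its section ring is not finitely generated.
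\end{enumerate}
\end{theorem}

Part (1) is a short application of \cite{BCHM}, and the content of the theorem is part (2). It applies to the tenfold blowup $Y(2,2,2,3)$ for $n\geq 2709$ and to $Y(2,2,2,2,2)$ for $n\geq 544$. Ignoring entries equal to $1$, the only cases not covered are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$, and we do not know the answer for these.

Part (2) can be stated in terms of polynomials. Let $A^m\subseteq \C[x_1,y_1,\dots,x_n,y_n]=\C[x,y]^{\otimes n}$ be the span of the products of $m$ diagonally alternating polynomials, and $A^0$ the ring of diagonally symmetric polynomials.

\begin{corollary}\label{cor:algebra}
For every $n\geq 544$ there are an integer $m>0$ and a homogeneous, integrally closed, $(x,y)$-primary ideal $\fa\subseteq\C[x,y]$ such that the ring
\[ \bigoplus_{j\geq0} A^{jm}\cap(\fa^j)^{\otimes n} \]
is not finitely generated.
\end{corollary}

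When $\fa$ is a power of $(x,y)$, this ring is generated in degree one by \cite[Theorem 1.5]{CGOT2}.

The failure is caused by a configuration of curves, and it occurs on any surface containing that configuration.

\begin{definition}
Let $p_1,\dots,p_k\geq2$. A \emph{star of type} $(b;p_1,\dots,p_k)$ is a normal crossing tree of complete smooth rational curves consisting of a central curve $E$ with $E^2=-b$ and $k$ disjoint chains $E_{i,1},\dots,E_{i,p_i-1}$ of $(-2)$-curves, each attached to $E$ at $E_{i,1}$. The star is \emph{hyperbolic} if $b\geq k$ and $\sum(1-1/p_i)>2$.
\end{definition}

\begin{theorem}\label{thm:main2}
Let $X$ be a smooth quasi-projective surface containing a hyperbolic star. For all $n$ beyond an explicit bound depending only on the type of the star, there is an effective divisor $D$ on $\Hilb^n(X)$ whose model \eqref{eq:model} is not locally of finite type over $\C$. If $X$ is projective, then $D$ is big.
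\end{theorem}

Every smooth surface acquires a hyperbolic star after ten blowups. We also note the following consequence. Rational surfaces with big anticanonical class are Mori dream spaces by the theorem of Testa, V\'arilly-Alvarado and Velasco \cite{TVV}, but unlike del Pezzo surfaces they do not pass this property to their Hilbert schemes.

\begin{corollary}\label{cor:big}
There is a smooth projective rational surface $X$ of Picard number $11$ with $-K_X$ big such that, for all $n\geq2709$, some big divisor on $\Hilb^n(X)$ has a section ring that is not finitely generated.
\end{corollary}

The closest negative result we know of is due to Baltes \cite{Baltes}, who showed that certain nested Hilbert schemes of $\P^2$ are not Mori dream spaces by restricting divisors to blowups of $\P^2$ at very general points. The shape of Theorem \ref{thm:main1} recalls the criterion of Mukai and Castravet--Tevelev for blowups of projective spaces \cite{Mukai,CT}.

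We deduce these results from a relation between Hilbert schemes and Hitchin systems. For a hyperbolic star, Section \ref{sec:orbifold} constructs a standard neighborhood $S$ with an action of $\C^\times$. Put $d=b-2$. We consider spectral curves
\begin{equation}\label{eq:spectral}
\Sigma=\{y^r+a_1y^{r-1}+\dots+a_r=0\},\qquad a_j\in H^0(\P^1,\CO(jd)),
\end{equation}
in the total space of $\CO_{\P^1}(d)$, and write $\Gamma=\Sigma\cap\{y=0\}$. The generalized Jacobian of $(\Sigma,\Gamma)$ parametrizes degree zero line bundles on $\Sigma$ trivialized along $\Gamma$.

\begin{theorem}\label{thm:flop}
Let $r$ be a sufficiently large common multiple of the $p_i$, and let $n=d\binom{r+1}2$. There are a family of smooth curves \eqref{eq:spectral} over a smooth base $\CB$, containing the general such curve up to rescaling $y$, and a torsor $\CG\to\CB$ under their generalized Jacobians with the following property. Some $\C^\times$-invariant open subset of $\Hilb^n(S)$ is a $\C^\times$-torsor over the complement of a closed subset of codimension at least $2$ in $\CG$.
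\end{theorem}

Isomorphisms between Hilbert schemes and moduli spaces of Higgs bundles are known for symplectic surfaces built from elliptic curves \cite{Groechenig}, where the Hitchin map comes from an elliptic fibration of the surface. Our surface $S$ contains no complete curves besides the star, and the abelian varieties appear only after dividing by $\C^\times$.

To prove Theorem \ref{thm:flop}, we encode a general subscheme by a map $\phi:U\to W$ of vector bundles on an orbifold curve with canonical bundle $K$. For our value of $n$ one has $\chi(U,W)=0$, so by Serre duality a nonzero $\phi$ exists exactly when there is a nonzero map $\psi:W\to U\otimes K$. The map $\psi$ gives a Higgs field on $U$. The dimension estimates of Section \ref{sec:pencils} allow us to show in Section \ref{sec:flop} that exchanging $\phi$ for $\psi$ is an isomorphism in codimension one. In Section \ref{sec:functions} we conclude that an open subset of $\Hilb^n(S)$ has an infinitely generated ring of functions, by the mechanism of Rees \cite{Rees} and Brion \cite[Theorem 3.9]{Brion}. Finally, Theorems \ref{thm:main1} and \ref{thm:main2} and their corollaries are proved in Section \ref{sec:proofs}.

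\section{Background}\label{sec:background}

\subsection{Hilbert schemes}

We write $\CO(1)$ for the determinant of the tautological bundle on $\Hilb^n(X)$. A divisor $G$ on $X$ induces a divisor on $\Sym^n(X)$, and $G_n$ denotes its pullback to $\Hilb^n(X)$. For rational $X$, these classes generate the Picard group \cite{Fogarty}.

We call an open subset \emph{large} if its complement has codimension at least $2$. The following observation is how we detect models that are not varieties.

\begin{lemma}\label{lem:chart}
Let $H'$ be a nonempty open subset of a smooth variety $H$, and let $D$ be the sum of the prime divisors in $H\setminus H'$. Then $\Spec\CO(H')$ is an open subscheme of $\Proj\bigoplus_jH^0(H,\CO(jD))$.
\end{lemma}

\begin{proof}
The chart defined by the canonical section of $\CO(D)$ has coordinate ring $\bigcup_jH^0(H,\CO(jD))=\CO(H\setminus D)=\CO(H')$.
\end{proof}

\subsection{Weighted projective lines}

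Until Section \ref{sec:proofs} we fix a hyperbolic type $(b;p_1,\dots,p_k)$. Then $k\geq3$ and $d=b-2\geq1$. Let $\CC$ be $\P^1$ with orbifold points $c_1,\dots,c_k$ of orders $p_1,\dots,p_k$. We write $\CO(1)=\CO(p_ic_i)$ for the pullback of $\CO_{\P^1}(1)$, and often omit tensor product signs. Put
\[ K=\CO(k-2)\otimes\CO\left(-\textstyle\sum c_i\right),\qquad N=\CO(b-k)\otimes\CO\left(\textstyle\sum c_i\right),\qquad \gamma=\tfrac12\deg K. \]
Here $K$ is the canonical bundle, $\deg N>0$, and $NK=\CO(d)$. Hyperbolicity says that $\gamma>0$.

We recall some facts from \cite{GL}. Coherent sheaves on $\CC$ have no $\Ext^2$ and satisfy Serre duality $\Ext^1(F,F')=\Hom(F',FK)^*$. The Grothendieck group is generated by $[\CO]$ and the simple sheaves $S_{ij}$ at $c_i$, $j\in\Z/p_i$, which are permuted cyclically by $\otimes K$. The only relations say that each sum $\sum_j[S_{ij}]$ equals the class $\delta$ of an ordinary point. A line bundle is determined by its class. Serre duality gives the following identity for the Euler form:
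\begin{equation}\label{eq:serre}
\chi(\alpha,\beta N^{-1})=-\chi(\beta,\alpha)-d\rk\alpha\rk\beta .
\end{equation}
Stability always refers to the slope $\mu=\deg/\rk$.

Dimensions of moduli are dimensions of stacks. Thus sheaves of class $\alpha$ form a smooth stack of dimension $-\chi(\alpha,\alpha)$, and extensions $0\to F'\to *\to F\to0$ of fixed sheaves form a stack of dimension $-\chi(F,F')$.

We now fix an integer $r\geq3$, divisible by every $p_i$, such that
\begin{equation}\label{eq:r}
\gamma(r-1)\geq3+\epsilon,\qquad\text{where }\epsilon=\sum_i\frac{p_i^2-1}{24p_i},
\end{equation}
and we set
\[ n=d\binom{r+1}2,\qquad u=\sum_{a=1}^r[N^a]-n\delta=\sum_{a=1}^r[K^{-a}]. \]
The class $u$ has rank $r$ and slope $-\gamma(r+1)$.

\begin{example}\label{ex:numbers}
The surface $Y(2,2,2,2,2)$ contains a star with $b=6$. Here $\gamma=1/4$ and $\epsilon=5/16$, so we may take $r=16$ and $n=544$. The surface $Y(2,2,2,3)$ contains a star with $b=5$. Here $\gamma=1/12$ and $\epsilon=43/144$, so we may take $r=42$ and $n=2709$.
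\end{example}

\begin{lemma}\label{lem:RR}
There is a linear projection $\alpha\mapsto\alpha^\tw$ of $K_0(\CC)_\Q$ onto the classes of rank and degree zero such that $u^\tw=0$ and
\[ \chi(\alpha,\beta)=\rk\alpha\deg\beta-\deg\alpha\rk\beta-\gamma\rk\alpha\rk\beta+\chi(\alpha^\tw,\beta^\tw). \]
Every class $x$ of rank and degree zero satisfies $\chi(x,x)\geq0$ and $\chi(x,x)+\chi(x,[\CO]^\tw)\geq-\epsilon$.
\end{lemma}

\begin{proof}
A class of rank and degree zero is uniquely written as $x=\sum x_{ij}[S_{ij}]$ with $\sum_jx_{ij}=0$ for each $i$. The operator $\tau=\otimes K$ has no fixed vector in the space of these classes, and is unipotent on the two-dimensional quotient. We project along $\ker(\tau-1)^2$. Since $\tau$ preserves $\chi$, the two summands are orthogonal on both sides. The space $\ker(\tau-1)^2$ is spanned by $\delta$ and a class $o$ of rank one and degree zero. We have $\tau o=o+2\gamma\delta$ and $\chi(o,\delta)=-\chi(\delta,o)=1$, and Serre duality gives $\chi(o,o)=-\gamma$. This proves the formula. As every $p_i$ divides $r$, the operator $\sum_{a=1}^r\tau^{-a}$ kills $[\CO]^\tw$, so $u^\tw=0$.

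With a suitable cyclic numbering we have
\[ \chi(x,x)=\frac12\sum_{i,j}(x_{ij}-x_{i,j+1})^2,\qquad \chi(x,[\CO]^\tw)=\chi(x,\CO)=-\sum_ix_{i0}. \]
Diagonalizing by the finite Fourier transform, the minimum of the $i$th part of their sum is $-\frac1{2p_i}\sum_{j=1}^{p_i-1}\left(4\sin^2\frac{\pi j}{p_i}\right)^{-1}=-\frac{p_i^2-1}{24p_i}$.
\end{proof}

The reason for our choice of $n$ is the resulting equality
\begin{equation}\label{eq:chi0}
\chi(u,u+[\CO])=-\gamma r^2+\gamma r(r+1)-\gamma r=0.
\end{equation}

\subsection{The orbifold Hilbert scheme}\label{sec:orbifold}

Let $\pi:\CS=\Spec_\CC\bigoplus_{a\geq0}N^a\to\CC$ be the total space of $N^{-1}$, with $\C^\times$ scaling the fibers. Its canonical bundle is $\pi^*\CO(d)$, so its coarse space $|\CS|$ has singularities of types $A_{p_i-1}$. Let $S$ be the minimal resolution of $|\CS|$. The strict transform $E$ of the zero section has $K_S\cdot E=d$, so together with the exceptional chains it forms a star of type $(b;p_1,\dots,p_k)$. This star is contracted to the vertex of the affine cone $\overline S=\Spec\bigoplus_aH^0(\CC,N^a)$.

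Let $\Hilb^n(\CS)$ be the Hilbert scheme of zero-dimensional closed substacks $Z\subseteq\CS$ with $[\pi_*\CO_Z]=n\delta$.

\begin{lemma}\label{lem:orbifold}
$\Hilb^n(\CS)$ is smooth and irreducible of dimension $2n$. It has a large invariant open subset which is equivariantly isomorphic to a large open subset of $\Hilb^n(S)$.
\end{lemma}

\begin{proof}
The condition on the class says that at each orbifold point $\CO_Z$ is a multiple of the regular representation. Locally over $\Sym^n|\CS|$, the scheme $\Hilb^n(\CS)$ is therefore a product of Hilbert schemes of $\C^2$ and of schemes of $\mu_p$-invariant ideals in $\C[x,y]$ with quotient $\C[\mu_p]^{m}$, where $\mu_p\subset SL_2$. The latter are projective crepant resolutions of $\Sym^m(\C^2/\mu_p)$ \cite{Kuz,BeCr}. So $\Hilb^n(\CS)$ and $\Hilb^n(S)$ are two crepant resolutions of $\Sym^n|\CS|$. They extract the same divisors, namely those of discrepancy zero, and hence are isomorphic in codimension one. The largest open set on which this equivariant birational map is an isomorphism is invariant.
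\end{proof}

\section{Pencils of vector bundles}\label{sec:pencils}

\subsection{Dimension estimates}

\begin{definition}
Let $\Lambda$ be either $N^r$ or $0$. A \emph{pencil} is an exact sequence of vector bundles on $\CC$
\begin{equation}\label{eq:ext}
0\to UN^{-1}\xrightarrow{\ \iota\ }W\to\Lambda\to0
\end{equation}
together with a map $\phi:U\to W$. Isomorphisms of pencils are the identity on $\Lambda$. The \emph{expected dimension} is $v(U)=\chi(U,W)-\chi(W,UN^{-1})$.
\end{definition}

If $F_1=\ker\phi$ is nonzero, then $U_1=U/F_1$ and $W_1=W/\iota(F_1N^{-1})$ again form a pencil, which we call the \emph{reduction}. Repeating this gives pencils $(U_i,W_i,\phi_i)$ for $i=0,\dots,s$, ending with an injective map $\phi_s$. The \emph{type} of the original pencil is the list $f_1,\dots,f_s$ of classes of the successive kernels. The subbundle $F=\ker(U\to U_s)$ has class $f=\sum f_i$ and satisfies $\phi(F)\subseteq\iota(FN^{-1})$.

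Our main estimate is the following. It is modeled on the stratification of nilpotent Higgs sheaves by Jordan type in \cite{MS}.

\begin{proposition}\label{prop:dim}
The pencils with a given class $[U]$ and a given type $(f_1,\dots,f_s)$ form a locus of dimension at most
\[ v(U)-\chi\big(f,\,f+[W]-[U]\big)-d\sum_{i<j}\rk f_i\rk f_j . \]
\end{proposition}

We first derive the two consequences that we will use.

\begin{corollary}\label{cor:degenerate}
Let $\Lambda=N^r$. The pencils with $U$ stable of class $u$, and with $\phi$ neither zero nor injective, form a locus of dimension at most $2n-4$.
\end{corollary}

\begin{proof}
Here $[W]=u+[\CO]$, so \eqref{eq:serre} and \eqref{eq:chi0} give
\begin{equation}\label{eq:v}
v(U)=-\chi(W,UN^{-1})=dr(r+1)=2n.
\end{equation}
We have $F\neq0$. We also have $F\neq U$, since otherwise $\phi$ would give a nonzero map $U\to UN^{-1}$, contradicting stability. So $\kappa=\rk F$ lies between $1$ and $r-1$, and $\mu(F)<-\gamma(r+1)$. By Lemma \ref{lem:RR} and \eqref{eq:r},
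\[ \chi(f,f+[\CO])\geq-\gamma\kappa^2-\kappa\mu(F)-\gamma\kappa-\epsilon>\gamma\kappa(r-\kappa)-\epsilon\geq3 . \]
The left-hand side is an integer, so it is at least $4$.
\end{proof}

\begin{corollary}\label{cor:unstable}
The pairs consisting of a non-stable bundle $U$ of class $u$ and a map $\Phi:U\to U(d)$ form a locus of dimension at most $dr^2-2$.
\end{corollary}

\begin{proof}
Let $M_h$ be the locus of non-stable bundles of class $u$ with $\dim\Hom(U,UN^{-1})=h$. By Serre duality, $\dim\Hom(U,U(d))=\chi(u,u)+dr^2+h$ on $M_h$. So we must show that $\dim M_h+h\leq-\chi(u,u)-2$.

Suppose $h>0$. A nonzero map $U\to UN^{-1}$ is a pencil with $\Lambda=0$. An injection $U_s\to U_sN^{-1}$ forces $U_s=0$ by degree, so this pencil has $f=u$ and $s\geq2$. Proposition \ref{prop:dim} gives $\dim M_h+h\leq-\chi(u,u)-d(r-1)$, which suffices.

Suppose $h=0$. A non-stable bundle has a subbundle of some class $\alpha$ and rank $0<\kappa<r$ whose quotient has class $\beta$ with $\mu(\beta)\leq\mu(\alpha)$. Such extensions form a stack of dimension $-\chi(u,u)+\chi(\alpha,\beta)$. Since $\beta^\tw=-\alpha^\tw$, Lemma \ref{lem:RR} gives $\chi(\alpha,\beta)\leq-\gamma\kappa(r-\kappa)\leq-3$.
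\end{proof}

For the proof of Proposition \ref{prop:dim} we need two lemmas. The sequences \eqref{eq:ext} form a smooth stack of dimension $-\chi(W,UN^{-1})$, with tangent space $\Ext^1(W,UN^{-1})$. A tangent vector $\eta$ deforms $W$ by $\iota\eta$ and $U$ by $\eta\iota$. The obstruction to deforming $\phi$ along $\eta$ is therefore given by the \emph{Petri map}
\begin{equation}\label{eq:petri}
\Ext^1(W,UN^{-1})\to\Ext^1(U,W),\qquad \eta\mapsto\iota\eta\phi-\phi\eta\iota .
\end{equation}
We write $t$ for the tautological section of $\pi^*N^{-1}$ on $\CS$.

\begin{lemma}\label{lem:petri}
Suppose that $\Lambda=N^r$ and that $\phi$ is injective. Then $t\iota-\phi:\pi^*U\to\pi^*W$ drops rank at only finitely many points of $\CS$, and \eqref{eq:petri} is surjective. In particular, the stack of pencils is smooth of dimension $v(U)$ at this point.
\end{lemma}

\begin{proof}
Since $\iota$ is injective on every fiber, the degeneracy locus stays away from the section at infinity of the $\P^1$-bundle compactifying $\CS$, so it is complete. The only complete curve in $\CS$ is the zero section, on which the map is $-\phi$. So the degeneracy locus is finite.

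The map \eqref{eq:petri} is obtained by applying $H^1$ to a map of bundles $\mathcal{H}om(W,UN^{-1})\to\mathcal{H}om(U,W)$ of equal rank, given by the same formula. It suffices to show that this map is injective at a general point $z\in\CC$, for then its cokernel is torsion. Every nonzero combination of $\iota_z$ and $\phi_z$ is injective, so these two maps present a line bundle on $\P^1$ with space of sections $W_z$. Hence every endomorphism of the pair $(\iota_z,\phi_z)$ is a scalar. If $\iota\eta\phi=\phi\eta\iota$ at $z$, then $(\eta\iota,\iota\eta)$ is such an endomorphism. As $\iota\eta$ is not surjective, the scalar is zero, and so $\eta=0$.
\end{proof}

\begin{lemma}\label{lem:factor}
Fix a map $g:U'\to W'$ of vector bundles. Its factorizations $U'\hookrightarrow W\twoheadrightarrow W'$ in which the kernel of the surjection has class $\beta$ form a stack of dimension at most $-\chi([W]-[U'],\beta)$.
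\end{lemma}

\begin{proof}
The kernel $B$ of the surjection contains $B\cap U'=\ker g$. Let $Q=B/\ker g$. The choice of $Q$ and of the extension $B$ contributes $-\chi(Q,Q)-\chi(Q,\ker g)=-\chi(Q,B)$. The preimage of $\im g$ in $W$ is then determined, since it is the pushout of $U'\leftarrow\ker g\to B$. It remains to extend this extension of $\im g$ by $B$ to an extension of $W'$ by $B$. Two solutions differ by an extension of $\coker g$ by $B$, so this step contributes at most $-\chi(\coker g,B)$. Finally, $[Q]+[\coker g]=[W]-[U']$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
The last pencil $(U_s,W_s,\phi_s)$ moves in a stack of dimension $v(U_s)$. This is Lemma \ref{lem:petri} if $\Lambda=N^r$, while $U_s=0$ if $\Lambda=0$.

The map $\phi_{i-1}$ induces a factorization $U_i\hookrightarrow W_{i-1}\twoheadrightarrow W_i$ of $\phi_i$. This factorization recovers the $(i-1)$st pencil from its reduction. Indeed, $U_{i-1}N^{-1}$ is the preimage of $U_iN^{-1}$ in $W_{i-1}$, and $\phi_{i-1}$ is the composition $U_{i-1}\to U_i\to W_{i-1}$. Put $m_i=[W_{i-1}]-[U_i]$. By Lemma \ref{lem:factor}, the fibers of the $i$th reduction have dimension at most $-\chi(m_i,f_iN^{-1})$. On the other hand, expanding the definition of $v$ gives
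\[ v(U_{i-1})-v(U_i)=\chi(f_i,m_i)-\chi(m_i,f_iN^{-1}). \]
So our locus has dimension at most $v(U)-\sum_i\chi(f_i,m_i)$. Since
\[ m_i=[W]-[U]+f_i+\sum_{j<i}(f_j-f_jN^{-1}), \]
the identity \eqref{eq:serre} gives
\[ \sum_i\chi(f_i,m_i)=\chi(f,[W]-[U])+\chi(f,f)+d\sum_{j<i}\rk f_i\rk f_j , \]
as desired.
\end{proof}

\subsection{Pencils and ideals}

From now on $\Lambda=N^r$. Let $P$ be the moduli space of nonsplit sequences \eqref{eq:ext} with $U$ stable of class $u$. These have no automorphisms, because $U$ is simple and $\Hom(\Lambda,UN^{-1})=0$. So $P$ carries a universal sequence and is a bundle of projective spaces over the moduli space of stable bundles. By \eqref{eq:v} it is smooth of pure dimension $2n$.

Let $\widetilde T$ parametrize a point of $P$ together with a nonzero map $\phi:U\to W$, and let $T=\widetilde T/\C^\times$, where $\C^\times$ rescales $\phi$. We write $\widetilde T^\circ$ and $T^\circ$ for the open subsets where $\phi$ is injective. That these spaces are nonempty will follow from Section \ref{sec:flop}.

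\begin{proposition}\label{prop:hilb}
$\widetilde T^\circ$ is equivariantly isomorphic to an open subset of $\Hilb^n(\CS)$.
\end{proposition}

\begin{proof}
Let $V_j=\bigoplus_{a=0}^jN^a$ be the bundle of polynomials of degree at most $j$ in $t$. Suppose that $Z\in\Hilb^n(\CS)$ is such that $V_{r-1}\to\pi_*\CO_Z$ is surjective. Set
\[ W=\pi_*I_Z\cap V_r,\qquad U=(\pi_*I_Z\cap V_{r-1})\otimes N . \]
Then $[U]=u$, the leading coefficient $W\to N^r$ gives a sequence \eqref{eq:ext}, and multiplication gives an injection $\phi:U\to W$. This construction works in families. On the open set where the sequence lies in $P$, it defines an equivariant morphism to $\widetilde T^\circ$. Both sides are smooth of dimension $2n$, so it suffices to construct the inverse on points.

Take a point of $\widetilde T^\circ$. We have $\det W\simeq\det U$, because $[W]=u+[\CO]$. By Lemma \ref{lem:petri} and the Hilbert--Burch theorem, the maximal minors of $t\iota-\phi$ give an exact sequence
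\begin{equation}\label{eq:HB}
0\to\pi^*U\xrightarrow{\ t\iota-\phi\ }\pi^*W\to I_Z\to0
\end{equation}
with $Z$ zero-dimensional. The minors have degree at most $r$ in $t$. Their coefficients of $t^r$ are the minors of $\iota$, so after rescaling they form the given surjection $W\to\Lambda$. Using the relations in \eqref{eq:HB}, any local section of $\pi_*I_Z$ can be represented as $w_0+w_1t+\dots+w_jt^j$ with $w_i\in W$, where either $j=0$ or $w_j\notin\im\iota$. If $j>0$, the corresponding polynomial has degree exactly $r+j$. Also, no nonzero relation is constant in $t$. Hence $W\simeq\pi_*I_Z\cap V_r$, and under this identification $\phi$ is multiplication. Since $I_Z$ locally contains a monic polynomial of degree $r$, the map $V_{r-1}\to\pi_*\CO_Z$ is surjective, and $[\pi_*\CO_Z]=[V_r]-[W]=n\delta$. So $Z$ maps to the given pencil.

Conversely, suppose that the pencil comes from some $Z'$. Division by a monic polynomial shows that $W$ generates $I_{Z'}$. So $I_{Z'}$ is a quotient of the rank one torsion-free sheaf $I_Z$, and thus $Z'=Z$.
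\end{proof}

\section{The flop to the Hitchin system}\label{sec:flop}

\subsection{Determinantal flops}

Let $T'$ parametrize a point of $P$ together with a nonzero map $\psi:W\to UK$, up to scale. By \eqref{eq:chi0}, the complex $R\Hom(U,W)$ is represented locally on $P$ by a square matrix $\mm$ of regular functions. Since $\Hom(W,UK)=\Ext^1(U,W)^*$, we have locally
\[
\begin{tikzcd}[column sep=small]
T=\{(x,[\phi]):\mm(x)\phi=0\}\arrow[dr] && T'=\{(x,[\psi]):\psi\,\mm(x)=0\}\arrow[dl]\\
&\{\det\mm=0\}.
\end{tikzcd}
\]
In these terms the Petri map is $\eta\mapsto d\mm(\eta)\phi\in\coker\mm(x)$.

\begin{proposition}\label{prop:flop}
After removing closed subsets of dimension at most $2n-3$, the schemes $T$ and $T'$ become isomorphic over $P$.
\end{proposition}

\begin{proof}
Let $P_j\subseteq P$ be the locus where $\mm$ has corank $j$. Over $P_j$ the fibers of both $T$ and $T'$ are $\P^{j-1}$. Over the open set $P_0\cup P_1$ both schemes are isomorphic to $\{\det\mm=0\}$. Let $Q$ be an irreducible component of some $P_j$ with $j\geq2$, whose preimages have dimension $\dim Q+j-1\geq2n-2$. It suffices to extend the isomorphism over a general point $x$ of each such $Q$.

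By Corollary \ref{cor:degenerate} we have $\dim(T\setminus T^\circ)\leq2n-5$. So $T\setminus T^\circ$ meets the fiber $\P^{j-1}$ over $x$ in codimension at least $3$. We can therefore choose a subspace $V\subseteq\ker\mm(x)$ of dimension $\min(j,3)$ with $\P(V)\subseteq T^\circ$. Near $x$ we may take $\mm$ to be a $j\times j$ matrix vanishing on $Q$. Then
\[ (\phi,\psi)\mapsto\psi\,d\mm\,\phi \]
is a bilinear map from $V\times(\coker\mm(x))^*$ to the conormal space of $Q$ at $x$. By Lemma \ref{lem:petri} it is nonzero whenever $\phi$ and $\psi$ are nonzero. The kernel of the associated linear map on the tensor product thus misses the Segre variety, so the rank of that map is at least $\dim V+j-1$ (Hopf's lemma). We obtain
\[ \min(j,3)+j-1\leq\codim Q\leq j+1 . \]
This forces $j=2$ and $\codim Q=3$, and the differentials of the four entries of $\mm$ span the conormal space.

Three of the entries therefore generate the ideal of $Q$ near $x$, and the fourth is a combination of them. This is a relation $\operatorname{tr}(g\mm)=0$, where $g$ is a matrix of regular functions with $g(x)\neq0$. Differentiating gives $\operatorname{tr}(g(x)\,d\mm)=0$. So $g(x)$ cannot be a rank one matrix $\phi\psi$, and it is invertible. The matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)g\mm$ is symmetric and represents the same complex as $\mm$. Transposition now identifies $T$ with $T'$ over a neighborhood of $x$.

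The fiber of $T$ over $x$ lies in $T^\circ$. After shrinking the neighborhood, $T$ is therefore smooth of dimension $2n-1$ over it, while the preimage of $Q$ has dimension $2n-2$. So the preimage of $P_1$ is dense, and these local isomorphisms glue with the one over $P_1$.
\end{proof}

\subsection{Spectral curves}

Fix an affine hyperplane in $H^0(\P^1,\CO(d))$ that does not contain $0$. Let $\CA$ be the space of curves \eqref{eq:spectral} such that:
\begin{enumerate}
\item $a_1$ lies in the fixed hyperplane,
\item $\Sigma$ is smooth and unramified over $c_1,\dots,c_k$, and
\item $a_r$ has $rd$ simple zeros, none of which is one of the $c_i$.
\end{enumerate}
Condition (1) removes the freedom to rescale $y$, and the other two hold generically. The curves $\Sigma$ are connected of genus $g_\Sigma=d\binom r2-r+1\geq1$, and $\dim\CA=n+r-1$.

For $\Sigma\in\CA$, the orbifold curve $\Sigma\times_{\P^1}\CC$ is smooth, with $r$ orbifold points of order $p_i$ over each $c_i$. By the spectral correspondence \cite{BNR}, which is local on $\CC$, pushforward identifies line bundles $L$ on this curve with Higgs bundles $(U,\Phi:U\to U(d))$ with spectral curve $\Sigma$. The class of $U$ is $u$ exactly when $L$ has the correct degree and, for each $i$, every character of $\mu_{p_i}$ occurs $r/p_i$ times among the fibers of $L$ over $c_i$. Any such assignment of characters occurs, since it determines $[U]$ up to a multiple of $\delta$. Let $\CB\to\CA$ be the finite \'etale cover parametrizing these assignments. Over a point of $\CB$, the possible $L$ form a torsor under the Jacobian of $\Sigma$.

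\begin{definition}
Let $\CG\to\CB$ be the moduli space of triples $(U,\Phi,\lambda)$, where $(U,\Phi)$ is a Higgs bundle of class $u$ with spectral curve in $\CA$, and
\[ \lambda:\Lambda\twoheadrightarrow\coker\left(\Phi:UN^{-1}\to UK\right) \]
is a surjection. Let $\CG^{\mathrm{st}}$ be the open subset where the bundle $U$ is stable.
\end{definition}

The cokernel here is the pushforward of $LK|_\Gamma$. By condition (3), $\lambda$ is the same as a trivialization of $LK\Lambda^{-1}$ along $\Gamma$. So $\CG\to\CB$ is a torsor under the generalized Jacobians of $(\Sigma,\Gamma)$. It is smooth of pure dimension $(n+r-1)+(g_\Sigma+rd-1)=2n-1$.

\begin{lemma}\label{lem:higgs}
$\CG^{\mathrm{st}}$ is a large open subset of $\CG$, and it is isomorphic to an open subset of $T'$.
\end{lemma}

\begin{proof}
The locus in Corollary \ref{cor:unstable} is invariant under rescaling $\Phi$, so condition (1) lowers its dimension by one. The choice of $\lambda$ adds $rd$. Hence $\dim(\CG\setminus\CG^{\mathrm{st}})\leq dr^2-3+rd=2n-3$.

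Given a point of $T'$, set $\Phi=\psi\iota$. Consider the open subset of $T'$ where the spectral curve of some multiple of $\Phi$ lies in $\CA$. This multiple is unique, which fixes the scale of $\psi$. We get a commutative diagram with exact rows
\[
\begin{tikzcd}
0\arrow[r]&UN^{-1}\arrow[r,"\iota"]\arrow[d,equal]&W\arrow[r]\arrow[d,"\psi"]&\Lambda\arrow[r]\arrow[d,"\lambda"]&0\\
0\arrow[r]&UN^{-1}\arrow[r,"\Phi"]&UK\arrow[r]&\coker\Phi\arrow[r]&0.
\end{tikzcd}
\]
On the smaller open subset where $\lambda$ is surjective, this defines a morphism to $\CG^{\mathrm{st}}$. Conversely, the top row and $\psi$ are recovered by pulling back the bottom row along $\lambda$. If $U$ is stable then $\Hom(\Lambda,UK)=0$, since $\mu(UK)<0<\deg\Lambda$. So the pullback along a nonzero $\lambda$ is nonsplit and defines a point of $P$. These constructions are mutually inverse in families.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flop}]
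Take $r$ as in \eqref{eq:r}. By Lemma \ref{lem:higgs}, Proposition \ref{prop:flop} and Corollary \ref{cor:degenerate}, a large open subset of $\CG$ is isomorphic to an open subset of $T^\circ$. By Proposition \ref{prop:hilb}, the $\C^\times$-torsor $\widetilde T^\circ\to T^\circ$ restricted to this subset is an invariant open subset of $\Hilb^n(\CS)$. By Lemma \ref{lem:orbifold}, it becomes an open subset of $\Hilb^n(S)$ after removing an invariant closed subset of codimension at least $2$.
\end{proof}

\section{Regular functions on an open subset of $\Hilb^n(S)$}\label{sec:functions}

\begin{theorem}\label{thm:functions}
There is a $\C^\times$-invariant open subset $H'\subseteq\Hilb^n(S)$ for which $\CO(H')$ is not a finitely generated $\C$-algebra.
\end{theorem}

Since $\Hilb^n(S)$ is irreducible, so are $\CG$ and $\CB$. Let $\KK$ be an algebraic closure of the function field of $\CB$, and let $(\Sigma,\Gamma)$ be the generic spectral curve over $\KK$, with Jacobian $J$. We need one fact about this curve.

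\begin{lemma}\label{lem:torsion}
There are points $y_1,y_2\in\Gamma$ such that $y_1-y_2$ has infinite order in $J$.
\end{lemma}

\begin{proof}
Rescaling $y$ does not change $(\Sigma,\Gamma)$, so we may drop condition (1) and take the generic member of the family of all smooth curves \eqref{eq:spectral}. This family contains a curve for which $a_r$ has a double zero. Indeed, the curves with a double zero of $a_r$ at a given $z\in\P^1$ form a linear system whose only base point is $(z,0)$. They are smooth there when $a_{r-1}(z)\neq0$, and Bertini's theorem applies elsewhere.

Specialize the generic curve to such a curve over a discrete valuation ring, extended so that the points of $\Gamma$ become sections. Two distinct sections $y_1,y_2$ meet in the special fiber. If $y_1-y_2$ had finite order $m$, it would be a section of the finite \'etale group scheme of $m$-torsion points which vanishes at the closed point. It would then vanish identically. But distinct points on a curve of positive genus are not linearly equivalent.
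\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functions}]
Replace $\CB$ by a nonempty affine open subset, and let $H'$ be the corresponding part of the open set in Theorem \ref{thm:flop}. It is a $\C^\times$-torsor over a large open subset of the smooth variety $\CG$. The torsor therefore extends to a torsor $\widehat\CG\to\CG$, and $\CO(H')=\CO(\widehat\CG)$. It suffices to show that the $\KK$-algebra
\[ \CO(H')\otimes_{\CO(\CB)}\KK=\CO(\widehat\CG_\KK) \]
is not finitely generated.

After choosing a base point, $\CG_\KK$ is the generalized Jacobian of $(\Sigma,\Gamma)$. This is a torsor over $J$ under a torus whose character lattice $\Xi$ is the group of degree zero divisors supported on $\Gamma$. The line bundle $\CP_\xi\in\Pic^0(J)$ associated with $\xi\in\Xi$ corresponds, up to sign, to $\CO_\Sigma(\xi)$ under the autoduality of $J$ \cite[Chapters V and VII]{Serre}. By Lemma \ref{lem:torsion}, the subgroup $\Xi_0=\{\xi:\CP_\xi\simeq\CO_J\}$ has infinite index in $\Xi$.

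Every line bundle on a torus torsor over a smooth variety is pulled back from the base. So there is a line bundle $\CW$ on $J$ such that
\begin{equation}\label{eq:graded}
\CO(\widehat\CG_\KK)=\bigoplus_{(j,\xi)\in\Z\times\Xi}H^0(J,\CW^j\otimes\CP_\xi).
\end{equation}

We claim that $\CW$ or $\CW^{-1}$ is ample. The variety $H'$ maps birationally to the affine variety $\Sym^n(\overline S)$, so its regular functions generate its function field. The same is then true of $\widehat\CG_\KK$. A rational function on $J$ is torus invariant, so it is a ratio of two homogeneous elements of \eqref{eq:graded} of the same degree. Putting generators of $\KK(J)$ over a common denominator, we see that the sections of some $\CW^j\otimes\CP_\xi$ map $J$ birationally onto its image. A big line bundle on an abelian variety is ample, and $j\neq0$ because $\dim J>0$. This proves the claim.

We may assume that $\CW$ is ample. The summand of \eqref{eq:graded} of degree $(j,\xi)$ is then nonzero exactly when $j>0$, or $j=0$ and $\xi\in\Xi_0$. In a subalgebra generated by finitely many homogeneous elements, the $\xi$ that occur with $j=1$ lie in finitely many cosets of $\Xi_0$. In \eqref{eq:graded} every $\xi\in\Xi$ occurs with $j=1$. So this algebra is not finitely generated.
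\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

\subsection{Surfaces containing a star}

Let $X$ be a smooth quasi-projective surface containing a hyperbolic star. Since $b\geq k$, the star is negative definite and its fundamental cycle is reduced, of arithmetic genus zero. By Artin's criterion \cite{Artin62,Artin66}, applied to a projective compactification of $X$, the star contracts to a point $o$ of a normal quasi-projective surface $\overline X$. We construct $\CC$ and $S$ from the type of the star and the $k$ marked points of $E\simeq\P^1$.

\begin{lemma}\label{lem:linear}
If at most three of the $p_i$ exceed $2$, then $o\in\overline X$ and the vertex of $\overline S$ have a common \'etale neighborhood.
\end{lemma}

\begin{proof}
We follow Grauert's argument \cite{Grauert}. Contract only the chains, and let $\mathcal X$ be the smooth orbifold associated with the resulting $A_{p_i-1}$ singularities. Since $E$ meets an end of each chain transversally, it lifts to a smooth curve $\CC\subseteq\mathcal X$. The bundle $K_{\mathcal X}|_\CC$ is pulled back from $\P^1$ and has degree $K_X\cdot E=d$. By adjunction the conormal bundle $\mathcal I/\mathcal I^2$ of $\CC$ is $N$.

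The obstructions to extending a retraction onto $\CC$ over successive infinitesimal neighborhoods lie in $H^1(\CC,K^{-1}N^j)$, $j\geq1$. Given a formal retraction, the obstructions to lifting $\mathcal I/\mathcal I^2$ linearly to the completion of $\mathcal I$ lie in $H^1(\CC,N^j)$, $j\geq1$. The pushforward of $N^j$ to $\P^1$ has nonnegative degree, and that of $K^{-1}N^j$ has degree
\[ j(b-k)+2-k+\sum_i\left\lfloor\frac{j+1}{p_i}\right\rfloor\geq2-k+(k-3)=-1 . \]
So all obstructions vanish, and the formal neighborhoods of $\CC$ in $\mathcal X$ and in $\CS$ are isomorphic. By the theorem on formal functions, the completed local rings of $\overline X$ and $\overline S$ are isomorphic. The lemma now follows from Artin approximation \cite[Corollary 2.6]{Artin69}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
If four or more of the $p_i$ exceed $2$, then the star contains a hyperbolic star of type $(b;3,2,\dots,2)$, and we use that one instead. So we may assume that Lemma \ref{lem:linear} applies. Choose $r$ as in \eqref{eq:r}, put $n_0=d\binom{r+1}2$, and let $n\geq n_0$ be arbitrary.

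Let $H'\subseteq\Hilb^{n_0}(S)$ be the open set of Theorem \ref{thm:functions}, and $D_0$ the divisor attached to it by Lemma \ref{lem:chart}. The complement of the star in $S$ has finite Picard group $\Pic(\CC)/\Z N$. So a positive multiple of $D_0$ has line bundle $\CL_0=\CO(m)\otimes\CO(G_{n_0})$, with $G$ supported on the star. The same $m$ and $G$ define a line bundle $\CL=\CO(m)\otimes\CO(G_n)$ on $\Hilb^n(X)$. Let $h:\Hilb^n(X)\to\Sym^n(\overline X)$ be the natural map. We claim that the relative model
\[ \mathcal M=\Proj_{\Sym^n(\overline X)}\bigoplus_{j\geq0}h_*\CL^j \]
is not locally of finite type.

Let $R=\CO(\Sym^{n_0}(\overline S))$, a positively graded ring with irrelevant ideal $\mathfrak m$. Let $\zeta\in\Sym^n(\overline X)$ be the sum of $n_0\cdot o$ and $n-n_0$ distinct smooth points. By Lemma \ref{lem:linear}, the completed local ring $R'$ at $\zeta$ is a power series ring over the completion of $R_{\mathfrak m}$. The maps $X\to\overline X$ and $S\to\overline S$ are minimal resolutions, so they agree over the common \'etale neighborhood. It follows that $(\Hilb^n(X),\CL)$ and $(\Hilb^{n_0}(S),\CL_0)$ become isomorphic after base change to $R'$. By flat base change, $\Spec(\CO(H')\otimes_RR')$ is an open subscheme of $\mathcal M_{R'}$.

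Suppose that $\mathcal M$ is locally of finite type. Then $\CO(H')\otimes_RR'$ is generated over $R'$ by finitely many homogeneous elements of $\CO(H')$. Let $C$ be the quotient of $\CO(H')$ by the $R$-subalgebra they generate. This is a graded $R$-module with $C\otimes_RR'=0$. Since $R'$ is faithfully flat over $R_{\mathfrak m}$, we get $C_{\mathfrak m}=0$. The annihilator of a homogeneous element of $C$ is then a homogeneous ideal not contained in $\mathfrak m$, so $C=0$. This contradicts Theorem \ref{thm:functions} and proves the claim.

Consequently there are an affine open set $V\subseteq\Sym^n(\overline X)$ and a section $\sigma$ of a positive power of $\CL$ over $h^{-1}(V)$ whose chart in $\mathcal M$ is not of finite type. The coordinate ring of this chart is $\CO(H'')$, where $H''\subseteq h^{-1}(V)$ is the locus $\sigma\neq0$. Lemma \ref{lem:chart} applied to $H''\subseteq\Hilb^n(X)$ gives the desired divisor $D$. Finally, $\CO(H'')=\bigcup_jH^0(\CO(jD))$ contains $\CO(V)$ and so generates the function field. Hence $D$ is big when $X$ is projective.
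\end{proof}

\subsection{Blowups of the plane}

The exceptional locus of $Y=Y(\pp)$ consists of a curve $E$ with $E^2=-(k+1)$ and chains $E_{i,1},\dots,E_{i,p_i}$ attached to it. The last curve of each chain is a $(-1)$-curve and the others are $(-2)$-curves.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
In case (2), the curve $E$ and the $(-2)$-curves form a hyperbolic star, so Theorem \ref{thm:main2} applies.

In case (1), the number $a=(k-1)/(1+\sum1/p_i)$ lies in $[0,1)$. Set
\[ \Delta=a\Big(E+\sum_{i,j}\Big(1-\frac j{p_i}\Big)E_{i,j}\Big). \]
Then $(Y,\Delta)$ is klt. The divisor $K_Y+\Delta$ has degree $-1+a/p_i<0$ on $E_{i,p_i}$ and degree zero on the other exceptional curves. The quotient $Y^n\to\Sym^n(Y)$ is \'etale in codimension one and the Hilbert--Chow morphism is crepant. So $(\Hilb^n(Y),\Delta_n)$ is klt, and $-(K_{\Hilb^n(Y)}+\Delta_n)$ is nef over $\Sym^n(\C^2)$. The map to $\Sym^n(\C^2)$ is projective and birational with affine target, so there is an effective divisor whose negative is ample. Adding a small multiple of it to $\Delta_n$ gives a klt pair with anti-ample log canonical class. The total coordinate ring is then finitely generated by \cite[Corollary 1.3.2]{BCHM}.
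\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:algebra}]
Take $Y=Y(2,2,2,2,2)$, for which $n_0=544$ by Example \ref{ex:numbers}. Write the line bundle given by Theorem \ref{thm:main2} as $\CL=\CO(m)\otimes\CO(-G_n)$ with $G$ exceptional, and put $\fa_j=H^0(Y,\CO(-jG))\subseteq\C[x,y]$. These ideals are homogeneous and integrally closed, of finite colength. Replacing $\CL$ by a power does not change its model, so by Zariski's theory \cite{Lipman} we may assume that $\fa_j=\fa^j$, where $\fa=\fa_1$. We may also assume that $m$ is even.

By Haiman's theorem \cite{Haiman,Haimanqt}, the sections of $\CL^j$ over $\Hilb^n(\C^2\setminus\mathbf 0)$ are $A^{jm}$, where we read $A^{jm}=A^0$ if $m\leq0$. As in \cite{CGOT1}, such a section extends over the divisors coming from the exceptional curves exactly when it lies in $\fa_j$ with respect to each pair of variables. Thus $H^0(\CL^j)=A^{jm}\cap(\fa^j)^{\otimes n}$. The resulting ring would be finitely generated if $m\leq0$ or if $\fa=\C[x,y]$, so neither is the case.
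\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:big}]
Let $X$ be obtained from $\P^2$ by the ten blowups defining $Y(2,2,2,3)$. Write $H$ for the pullback of a line and $\widetilde\ell_i$ for the strict transform of $\ell_i$. Then
\[ -3K_X\sim H+2\sum_{i=1}^4\widetilde\ell_i+5E+\sum_{i,j}(5-j)E_{i,j}. \]
All coefficients are positive and $H$ is big, so $-K_X$ is big. Now apply Theorem \ref{thm:main2}, with $n_0=2709$ from Example \ref{ex:numbers}.
\end{proof}

\begin{remark}
The inequality $\gamma>0$ is what makes the loci in Corollaries \ref{cor:degenerate} and \ref{cor:unstable} small. In the four cases left open in Theorem \ref{thm:main1} we have $\gamma=0$, so no $r$ satisfies \eqref{eq:r}. In those cases we also have $a=1$, so the pair $(Y,\Delta)$ is log canonical but not klt, and neither half of the proof applies.
\end{remark}

\end{document}
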